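# Convergence Rate of Asynchronous Consensus and Optimization with Local Memory: Optimal Acceleration without Clocks or Handshakes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local memory reduces the time needed for average consensus from order $\chi$ to order $\sqrt\chi$, where $\chi$ is the ratio of the extreme nonzero Laplacian eigenvalues. Known accelerated protocols rely on a common time scale and on two-way exchanges. We show that the acceleration survives without either, when events occur at Poisson times. The results are: 1) a pairwise gossip protocol with two registers per agent that reads no clock and attains, up to a constant, the accelerated rate previously obtained with clocks; 2) a protocol for average consensus and for smooth strongly convex distributed optimization that is accelerated on every connected graph, although messages are one-way, unacknowledged, lost and randomly delayed; 3) a bound in which each link enters with its own speed, so that the slowest link does not set the pace of the network. For uniform links and condition number $\kappa$, the second protocol uses $O(\sqrt{\kappa\chi}\log\frac1\epsilon)$ messages per link and $O(\sqrt\kappa\log\frac1\epsilon)$ gradients per agent. Both orders are optimal even for synchronous methods.

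## I. Introduction

In average consensus, $N$ agents on a graph compute the mean of their initial values by communicating with their neighbors. Let $\lambda_2$ and $\lambda_N$ be the extreme nonzero eigenvalues of the Laplacian $\mathcal L$, and let $\chi=\lambda_N/\lambda_2$. The best memoryless iteration $x(k+1)=(I-\varepsilon\mathcal L)x(k)$ needs order $\chi$ steps for each digit of accuracy [2].

Memory reduces this to $\sqrt\chi$. The one-tap protocol

$$x(k+1)=x(k)-\alpha\mathcal Lx(k)+\theta\,(x(k)-x(k-1))\tag{1}$$

and its variants were studied in [3], [4], [6]. Sarlette [5] and Yi, Chai and Zhang [1] proved that more taps cannot improve its worst-case rate

$$r=\frac{\sqrt\chi-1}{\sqrt\chi+1},\qquad\text{attained at}\quad\alpha=\frac4{(\sqrt{\lambda_N}+\sqrt{\lambda_2})^2},\quad\theta=r^2 .$$

The memory of neighbors does not help either [7]. The authors of [1] named general distributed optimization as the next goal. For local functions with condition number $\kappa$, Scaman et al. [8] proved that black-box methods need, in the worst case, $\Omega(\sqrt{\kappa\chi}\log\frac1\epsilon)$ communication rounds and $\Omega(\sqrt\kappa\log\frac1\epsilon)$ oracle calls. Kovalev et al. [9] attained both bounds with gradients only.

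All these protocols are synchronous, and the gain can be fragile. Suppose that the term $\mathcal Lx$ in (1) arrives one step late. The mode $\lambda_N$ then has characteristic polynomial $z^2-(1+\theta)z+\theta+\alpha\lambda_N$. At the optimal parameters its roots have product $r^2+(1+r)^2$. So the optimal protocol diverges on every graph with $\chi>1$.

Work on asynchronous networks follows two lines. The first seeks acceleration. Cao, Spielman and Yeh [11] added local registers to randomized gossip [10] and observed large speedups, and Liu et al. [12] analyzed the moments of that scheme. Square-root speedups were proved in [13], [14] using a common iteration counter or schedule. The continuized method of Even et al. [15] replaces the counter by a common time scale, and Nabli and Oyallon [16] extended it to gradient-based optimization. These methods preserve a sum, so each exchange must succeed in both directions.

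The second line seeks robustness. Asynchronous versions of ADMM converge without clocks and under packet loss [18]–[20]. ADMM is accelerated for synchronous averaging [21], but the asynchronous analyses give no square-root dependence on the network. Even, Hendrikx and Massoulié [17] treated Poisson exchanges with heterogeneous delays and obtained rates that depend on local delays, without acceleration.

To our knowledge, no protocol has been proved to be both accelerated and robust in this sense. This paper provides one.

Theorem 1 treats pairwise gossip. One tap of node memory, used without any clock, gives the rate of [15] up to a constant on every graph.

Theorem 2 is the main result. Each agent keeps one register per neighbor and two more, and it reacts only to its own events. Messages travel one way, carry no time stamps, and may be lost, delayed and reordered. The protocol converges from any initial memory, with a time constant of order

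$$\ell_{\max}+\frac{\sqrt\kappa}{p_{\min}}+\sqrt{\frac{\kappa\,\max_i\sum_ja_{ij}\ell_{ij}^2}{\lambda_2}} .$$

Here $a_{ij}$ are the edge weights, $\ell_{ij}$ is the time scale of edge $\{i,j\}$, and $p_{\min}$ is the smallest rate of gradient evaluations.

Several ingredients are known. The first protocol is that of [15], with elapsed times replaced by their means, and its Lyapunov function comes from the same paper. The link update of the second protocol is the relaxed ADMM of [20]. Its gradient step is the primal–dual step of [24], [25]. Counting the energy of messages in transit goes back to scattering variables [22], [23]. Adding a cross term to a degenerate energy is the method of hypocoercivity [26]. Our contribution is the combined protocol and the proof that random timing, loss and delay cost only a constant factor.

Section II gives the tools and the model. Sections III and IV contain the two theorems. Section V gives examples, Section VI concludes, and the Appendix holds the remaining proofs.

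## II. Preliminaries and Problem Formulation

### A. Drifts, delays and convex functions

The letters $C,c$, with or without subscripts, denote positive absolute constants. The unsubscripted ones may change from line to line.

Our processes are absolutely continuous between the events of finitely many Poisson processes. The *drift* $\mathbb DV$ of such a process is its time derivative between events plus the rate-weighted mean of its jumps. Thus $V(t)-\int_0^t\mathbb DV$ is a martingale. Integrability is automatic here: an event enlarges the state by at most a fixed affine map, and Poisson variables have all exponential moments.

**Lemma 1.** Let $\nu$ be a finite measure on $[0,\tau]$, let $F(s)=\nu((s,\tau])$, and let $\phi$ be locally bounded and measurable. For almost every $t$,

$$\frac d{dt}\int_0^\tau F(s)\phi(t-s)\,ds=\nu([0,\tau])\,\phi(t)-\int\phi(t-s)\,\nu(ds).$$

Indeed, the integral on the left equals $\int\nu(ds)\int_{t-s}^t\phi$.

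**Lemma 2** ([27, Theorem 2.1.5]). Let $f$ be convex with $L'$-Lipschitz gradient, and put $D(u,v)=f(u)-f(v)-\langle\nabla f(v),u-v\rangle$. Then $\|\nabla f(u)-\nabla f(v)\|^2\le2L'D(u,v)$.

### B. The asynchronous network

The graph is undirected and connected, with $N\ge2$ agents and weights $a_{ij}=a_{ji}>0$ on its edges. The degrees are $d_i=\sum_ja_{ij}$.

Agent $i$ holds a $\mu$-strongly convex function $f_i:\mathbb R^n\to\mathbb R$ with $L$-Lipschitz gradient, and $\kappa=L/\mu$. All agents seek

$$x^*=\arg\min_x\sum_if_i(x).$$

Average consensus on values $x_i^0$ is the case $f_i(x)=\frac12\|x-x_i^0\|^2$.

Each edge $\{i,j\}$ carries two *links*. Link $(i,j)$ brings messages from $j$ to $i$. At all times agent $j$ has an output $m_{ji}(t)$ for agent $i$. A message that arrives at time $t$ with delay $s$ carries the value of $m_{ji}$ just before $t-s$. Outputs at negative times are bounded, otherwise arbitrary, and count as part of the initial state. Agent $i$ evaluates gradients at instants called its *ticks*.

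**Assumption 1.** In a common filtration:

(i) the arrivals on link $(i,j)$, marked by their delays, have compensator $p_{ij}\,dt\,\nu_{ij}(ds)$, where $p_{ij}>0$ and $\nu_{ij}$ is a probability measure on $[0,\tau_{ij}]$;

(ii) the ticks of agent $i$ have compensator $p_i\,dt$, where $p_i>0$.

**Remark 1.** Assumption 1 holds if the links send at independent Poisson times, and each message is independently lost or delayed by an amount drawn from $\nu_{ij}$. Then $p_{ij}$ is the rate of successful deliveries. Constant delays are included. The assumption also allows simultaneous events, such as delay-free broadcasts. Simultaneous updates use the values held just before the event.

## III. Accelerated Gossip with One Tap of Node Memory

We begin with scalar values and the pairwise model of [10]. Edge $\{i,j\}$ is activated at the times of an independent Poisson process of rate $a_{ij}$, and its endpoints then exchange values without delay. Let $R$ be the largest effective resistance across an edge:

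$$R=\max_{\{i,j\}}\,(\mathbf e_i-\mathbf e_j)^T\mathcal L^+(\mathbf e_i-\mathbf e_j).$$

Agent $i$ keeps two registers $x_i,z_i$, both initialized at $x_i^0$. When $\{i,j\}$ is activated, each endpoint $k\in\{i,j\}$ computes

$$\tilde x_k=x_k+\frac\eta{d_k}(z_k-x_k),\qquad\tilde z_k=z_k-\frac\eta{d_k}(z_k-x_k).\tag{2}$$

They exchange $\tilde x_i$ and $\tilde x_j$ and set

$$x_i,x_j\leftarrow\frac{\tilde x_i+\tilde x_j}2,\qquad z_i\leftarrow\tilde z_i-\rho(\tilde x_i-\tilde x_j),\qquad z_j\leftarrow\tilde z_j-\rho(\tilde x_j-\tilde x_i).\tag{3}$$

**Theorem 1.** Take $\eta=\frac18\sqrt{\lambda_2/R}$ and $\rho=2/\sqrt{\lambda_2R}$, and let $x^*$ be the initial average. On every connected graph,

$$\mathbb E\|x(t)-x^*\mathbf 1\|^2\le\tfrac{17}{16}\,e^{-\eta t}\,\|x^0-x^*\mathbf 1\|^2 .$$

**Remark 2.** Memoryless gossip has a rate of order $\lambda_2$. The method of [15] has a rate of order $\sqrt{\lambda_2/R}$, but it uses the real time elapsed between activations. In (2) that time is replaced by its mean $1/d_k$, which introduces noise. The noise is cancelled because (3) uses the advanced values $\tilde x$.

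Protocol (2)–(3) still preserves a sum, so one lost message changes its limit. The next section removes this weakness.

## IV. Optimal Acceleration with One-Way, Lossy and Delayed Messages

### A. The protocol and its convergence rate

Put $\tilde f_i=f_i-\frac\mu2\|\cdot\|^2$. Agent $i$ stores $u_i$ (with its gradient), $\hat x_i$, and one vector $z_{ij}$ for each neighbor $j$. Its estimate and its outputs are

$$x_i=\frac{\sigma\hat x_i-\nabla\tilde f_i(u_i)+\sum_jw_{ij}z_{ij}}{\mu+\sigma+\sum_jw_{ij}},\qquad m_{ij}=2x_i-z_{ij}.\tag{4}$$

When a message $m$ arrives from $j$, it sets

$$z_{ij}\leftarrow(1-\alpha_{ij})z_{ij}+\alpha_{ij}m.\tag{5}$$

At a tick it sets

$$u_i\leftarrow\frac{u_i+\beta(2x_i-\hat x_i)}{1+\beta},\qquad\hat x_i\leftarrow x_i,\tag{6}$$

and evaluates one gradient, at the new $u_i$.

Define $h_{ij}=1/(\alpha_{ij}p_{ij})$ and $\ell_{ij}=h_{ij}+h_{ji}$. The parameters are

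$$\beta=\frac1{\sqrt\kappa},\quad\sigma=4\beta(L-\mu),\quad w_{ij}=\omega a_{ij}\ell_{ij},\quad0<\alpha_{ij}\le\frac12,\quad h_{ji}\ge\tau_{ij},\tag{7}$$

where $\omega>0$. For instance, one may take $h_{ij}=\max\{2/p_{ij},\tau_{ji}\}$. Without delays, $\alpha_{ij}=\frac12$ is always admissible.

Let $\ell_{\max}=\max\ell_{ij}$ and $p_{\min}=\min_ip_i$. Let $p_{\max}$ be the largest of all the rates $p_i,p_{ij}$, and put

$$b=\max_i\sum_ja_{ij}\ell_{ij}^2,\qquad T=\ell_{\max}+\frac{\sqrt\kappa}{p_{\min}}+\frac{\omega b}\mu+\frac L{\omega\lambda_2}.\tag{8}$$

**Theorem 2.** There is an absolute constant $C$ with the following property. Under Assumption 1 and (7), for every connected graph, all admissible $f_i$ and every initial state,

$$\mathbb E\sum_i\|x_i(t)-x^*\|^2\le\frac{p_{\max}H_0}\mu\,e^{-t/(CT)},\tag{9}$$

where $H_0$ is the initial value of the energy (13) below. The choice $\omega=\sqrt{\mu L/(b\lambda_2)}$ gives

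$$T=\ell_{\max}+\frac{\sqrt\kappa}{p_{\min}}+2\sqrt{\frac{\kappa b}{\lambda_2}} .$$

If all registers and all outputs at negative times are zero, then

$$H_0\le CT\Big(LN\|x^*\|^2+\frac1L\sum_i\|\nabla f_i(x^*)\|^2\Big).\tag{10}$$

**Corollary 1.** For average consensus, the protocol is (5) together with

$$x_i=\frac{x_i^0+\sum_jw_{ij}z_{ij}}{1+\sum_jw_{ij}},\qquad m_{ij}=2x_i-z_{ij}.$$

With the above choice of $\omega$, (9) holds with $T=\ell_{\max}+2\sqrt{b/\lambda_2}$.

Here $\sigma=0$ and $\nabla\tilde f_i=-x_i^0$, so the ticks play no role. The quantities $S_i$ in the proof vanish, and they are the only source of the term $\sqrt\kappa/p_{\min}$.

**Corollary 2.** Let $p_{ij}=p$, $\tau_{ij}\le2/p$, $\alpha_{ij}=\frac12$ and $p_i=p/\sqrt\chi$. With the above choice of $\omega$, we have $T\le13\sqrt{\kappa\chi}/p$. Hence the bound (9) is reduced by a factor $\epsilon$ after an expected number of $O(\sqrt{\kappa\chi}\log\frac1\epsilon)$ deliveries per link and $O(\sqrt\kappa\log\frac1\epsilon)$ gradients per agent.

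This follows from $\ell_{ij}=4/p$ and $\max_id_i\le\lambda_N$.

**Remark 3.** The counts in Corollary 2 match the synchronous lower bounds of [8]. For $\kappa=1$ they match the order of the optimal rate in [1]. Since the initial state is arbitrary, the protocol also recovers at the same rate from corrupted memory or from a change of the $f_i$.

### B. The energy of the network

Let $Z^*$ be the set of arrays $z^*=(z^*_{ij})$ such that

$$z^*_{ij}+z^*_{ji}=2x^*,\qquad\sum_jw_{ij}(z^*_{ij}-x^*)=\nabla f_i(x^*).$$

This set is nonempty. Since $\sum_i\nabla f_i(x^*)=0$, we can solve $\omega\sum_ja_{ij}(\vartheta_i-\vartheta_j)=\nabla f_i(x^*)$ and take

$$z^*_{ij}=x^*+(\vartheta_i-\vartheta_j)/\ell_{ij}.\tag{11}$$

Two elements of $Z^*$ differ by a *circulation*, that is, an array $\varphi$ with $\varphi_{ij}=-\varphi_{ji}$ and $\sum_jw_{ij}\varphi_{ij}=0$.

For $z^*\in Z^*$, define the errors at time $t$:

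$$y_i=x_i-x^*,\qquad\hat y_i=\hat x_i-x^*,\qquad\delta_i=\nabla\tilde f_i(u_i)-\nabla\tilde f_i(x^*),$$

$$e_{ij}=z_{ij}-z^*_{ij},\qquad\zeta_{ij}(s)=m_{ji}(t-s)-z^*_{ij}.$$

By (4), we have $\zeta_{ij}(0)=2y_j-e_{ji}$ and

$$g_i:=\sum_jw_{ij}(e_{ij}-y_i)=\mu y_i+\sigma(y_i-\hat y_i)+\delta_i.\tag{12}$$

Let $F_{ij}(s)=\nu_{ij}((s,\tau_{ij}])$. The mean delay is $\bar\tau_{ij}=\int F_{ij}\,ds$. Let $D_i$ be the function $D$ of Lemma 2 for $\tilde f_i$. Sums over $(i,j)$ run over links, and sums over $\{i,j\}$ run over edges. Define

$$E(z^*)=\sum_{(i,j)}w_{ij}\Big(h_{ij}\|e_{ij}\|^2+\int F_{ij}\|\zeta_{ij}\|^2ds\Big),$$

$$S_i=\frac\sigma2\|\hat y_i\|^2-\langle\hat y_i,\delta_i\rangle+\frac1\beta D_i(u_i,x^*).$$

The energy of the network is

$$H=E+4\sum_i\frac{S_i}{p_i},\qquad E=\min_{z^*\in Z^*}E(z^*).\tag{13}$$

The minimizer is unique and is denoted by $z^*(t)$. Unless stated otherwise, $e$ and $\zeta$ refer to it.

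Let $S_i^+$ be the value that $S_i$ would take if agent $i$ ticked now. The dissipation is measured by

$$G_i=\langle y_i,g_i\rangle-(S_i^+-S_i),\qquad J_{ij}=\int\|\zeta_{ij}(s)-e_{ij}\|^2\,\nu_{ij}(ds),$$

with totals $G=\sum_iG_i$ and $J=\sum_{(i,j)}w_{ij}J_{ij}$. None of these depends on $z^*$.

**Lemma 3.** For each agent,

$$\mu\|y_i\|^2\le G_i,\qquad\|g_i\|^2\le64LG_i,\qquad0\le S_i\le C\sqrt\kappa\,G_i .$$

**Lemma 4.** We have $\mathbb Dz^*(t)=0$, and

$$\mathbb DH\le-4G-\tfrac12J,\qquad4\mu\sum_i\|y_i\|^2\le p_{\max}H.$$

Lemma 4 gives stability but not the accelerated rate, because $G+J$ controls the flows along the edges only weakly. Two further functionals repair this. Put

$$\pi_{ij}=e_{ij}+e_{ji},\qquad\xi_{ij}(s)=\zeta_{ij}(s)+e_{ji},\qquad I_{ij}=\int F_{ij}\|\xi_{ij}\|^2ds,$$

$$B=\sum_{(i,j)}w_{ij}\big(\ell_{ij}\|\pi_{ij}\|^2+I_{ij}\big).$$

These quantities are also independent of $z^*$. The sum $B$ measures the mismatch between the two directions of the edges.

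**Lemma 5.** There is a functional $K$ with $0\le K\le4TE$ and

$$\mathbb DK\le-\tfrac12B+10\,T(G+J).$$

**Lemma 6.** There is a functional $X$ with $|X|\le TE$ and

$$\mathbb DX\le-c_1E+C_1B+C_1T(G+J).$$

### C. Proof of Theorem 2

Let $Y=X+2C_1K$. The terms in $B$ cancel when Lemmas 5 and 6 are added. Lemma 3 gives $H-E\le CTG$. Hence, for an absolute constant $C_2$,

$$|Y|\le C_2TH,\qquad\mathbb DY\le-c_1H+C_2T(G+J).$$

Let $V=2C_2TH+Y$. Then $C_2TH\le V\le3C_2TH$, and Lemma 4 gives

$$\mathbb DV\le-c_1H\le-\frac{c_1}{3C_2T}\,V .$$

Therefore $\mathbb EH(t)\le3H_0e^{-c_1t/(3C_2T)}$. The last inequality of Lemma 4 now yields (9).

For (10), evaluate $E(z^*)$ at (11). Since $h_{ij}+\bar\tau_{ij}\le\ell_{ij}$,

$$E\le\sum_{(i,j)}w_{ij}\ell_{ij}\|z^*_{ij}\|^2\le2\omega bN\|x^*\|^2+\frac4{\omega\lambda_2}\sum_i\|\nabla f_i(x^*)\|^2 .$$

Also $S_i\le C\sqrt\kappa L\|x^*\|^2$ when $u_i=\hat x_i=0$. Together with (8), these bounds give (10). ∎

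**Remark 4.** Lemmas 3 and 4 do not use the condition $h_{ji}\ge\tau_{ij}$. So, for any symmetric positive weights $w_{ij}$ and any rates and delay bounds, we still have $\int_0^\infty\mathbb E\sum_i\|x_i-x^*\|^2dt\le H_0/(4\mu)$. A wrong estimate of the network cannot destabilize the protocol.

## V. Examples

**Example 1 (cycle).** Consider pairwise gossip on a cycle with unit rates. Here $\lambda_2=4\sin^2(\pi/N)$ and $R=1-1/N$. Memoryless gossip has a time constant of order $N^2$. Theorem 1 gives $1/\eta\sim4N/\pi$.

**Example 2 (path with a slow link).** On a path, choose $a_{ij}=\ell_{ij}^{-2}$, so that $b\le2$. For a vector $v$ with zero mean,

$$\|v\|^2\le\frac N4(\max v-\min v)^2\le\frac N4\Big(\sum_{\{i,j\}}\ell_{ij}^2\Big)v^T\mathcal Lv .$$

Corollary 1 therefore gives

$$T\le\ell_{\max}+\Big(2N\sum_{\{i,j\}}\ell_{ij}^2\Big)^{1/2}.$$

Let one edge have constant delay $\sqrt N$ and the others delay $1$, and let $p_{ij}=2/\tau_{ij}$. Then $T=O(N)$. Any protocol needs time of order $N$ to carry information across the path. A protocol whose rounds wait for every link needs time of order $N^{3/2}$.

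Table I compares the methods on graphs of bounded degree with unit link rates and delays of order at most one.

**Table I. Comparison of asynchronous protocols**

| Method | Problem | Exchange | Delays | Time constant |
|---|---|---|---|---|
| Gossip [10] | consensus | two-way | no | $\chi$ |
| Continuized [15], [16] | both | two-way, timed | no | $\sqrt{\kappa\chi}$ |
| Delayed gossip [17] | both | two-way | yes | not accelerated |
| Relaxed ADMM [20] | both | one-way, lossy | not treated | no accelerated bound |
| Theorem 1 | consensus | two-way, untimed | no | $\sqrt\chi$ |
| Theorem 2 | both | one-way, lossy, untimed | yes | $\sqrt{\kappa\chi}$ |

## VI. Conclusion

The square-root gain from local memory does not depend on synchrony. With one register per link, it holds for average consensus and for smooth strongly convex optimization when messages are one-way, lost and randomly delayed. For uniform links, the numbers of messages and gradients have the optimal synchronous orders.

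Three limitations remain. The timing is random, and we make no claim for schedules or delays chosen by an adversary. The constant in Theorem 2 is not optimized. On graphs of large degree with prescribed link rates, the bound of Theorem 2 can be weaker than those of Theorem 1 and [15], [16], which use two-way exchanges.

## Appendix

### A. Proof of Theorem 1

Subtracting a constant from all registers, we may assume $x^*=0$. Then $\sum_i(x_i+z_i)=0$ at all times. Let $\bar x$ be the current mean of $x$, and put

$$v=z-x,\qquad\hat v=(v_i/d_i)_i,\qquad\|v\|_*^2=\langle v,\hat v\rangle,\qquad x'=x+\bar x\mathbf 1 .$$

The projection of $z$ onto $\mathbf 1^\perp$ is $v+x'$. Moreover $\|x'\|\le2\|x\|$ and $\langle x',x\rangle\ge\|x\|^2$.

Let $P=\frac{\lambda_2}{16}\mathcal L^+$ and $V=\|x\|^2+z^TPz$. Then $0\preceq P\preceq I/16$. For an edge $e=\{i,j\}$, put

$$\mathbf b_e=\mathbf e_i-\mathbf e_j,\qquad\Delta_e=\eta(\hat v_i\mathbf e_i+\hat v_j\mathbf e_j),\qquad\psi_e=\mathbf b_e^T(x+\Delta_e).$$

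An activation maps $x$ to $x+\Delta_e-\frac12\psi_e\mathbf b_e$ and $z$ to $z-\Delta_e-\rho\psi_e\mathbf b_e$. Direct summation gives

$$\sum_ea_e\Delta_e=\eta v,\qquad\sum_ea_e\|\Delta_e\|^2=\eta^2\|v\|_*^2,\qquad\sum_ea_e\psi_e\mathbf b_e=\mathcal L(x+\eta\hat v).$$

Our parameters satisfy $\rho\lambda_2/16=\eta$ and $\rho^2\mathbf b_e^TP\mathbf b_e\le\frac14$. Hence

$$\mathbb D\|x\|^2=2\eta\langle x,v\rangle+\eta^2\|v\|_*^2-\tfrac12\sum_ea_e\psi_e^2,$$

$$\mathbb D(z^TPz)\le-2\eta z^TPv-2\eta\langle v+x',x+\eta\hat v\rangle+\tfrac18\eta^2\|v\|_*^2+\tfrac12\sum_ea_e\psi_e^2 .$$

Adding these gives

$$\mathbb DV\le-2\eta z^TPv-2\eta\|x\|^2-\tfrac78\eta^2\|v\|_*^2-2\eta^2\langle x',\hat v\rangle .$$

The first term is at most $-\eta z^TPz+\frac\eta{16}\|x\|^2$. The last two terms together are at most $\frac87\eta^2\|x'\|_*^2\le\frac{32}7\eta^2\|x\|^2/d_{\min}$.

By Cauchy–Schwarz, $1=(\mathbf b_e^T\mathbf e_i)^2\le Rd_i$ for every endpoint $i$ of $e$. Testing $\mathcal L$ on $\mathbf e_i-\mathbf 1/N$ gives $\lambda_2\le2d_{\min}$. Thus $\eta\le\frac{\sqrt2}8d_{\min}$.

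Since $2-\frac1{16}-\frac{4\sqrt2}7>1$, we obtain $\mathbb DV\le-\eta V$. Finally, $V(0)\le\frac{17}{16}\|x^0\|^2$. ∎

### B. Proof of Lemma 3

Drop the index $i$, and write $\Phi(u)=D(u,x^*)$. Lemma 2 with $L'=L-\mu=\sigma/(4\beta)$ gives, for all $v,u,u'$,

$$|\langle v,\nabla\tilde f(u)-\nabla\tilde f(u')\rangle|\le\frac\sigma4\|v\|^2+\frac1{2\beta}D(u,u').\tag{14}$$

Hence

$$0\le S\le\frac{3\sigma}4\|\hat y\|^2+\frac3{2\beta}\Phi(u).\tag{15}$$

Let $u^+,\delta^+$ be the values after a tick. From (6) and the definition of $D$,

$$2y-\hat y=u^+-x^*+\frac{u^+-u}\beta,\qquad\langle u^+-u,\delta^+\rangle=\Phi(u^+)-\Phi(u)+D(u,u^+).\tag{16}$$

We also have the identities

$$2\langle y,y-\hat y\rangle=\|y\|^2-\|\hat y\|^2+\|y-\hat y\|^2,$$

$$\langle y,\delta\rangle=\langle2y-\hat y,\delta^+\rangle-\langle y,\delta^+\rangle+\langle\hat y,\delta\rangle-\langle y-\hat y,\delta^+-\delta\rangle .$$

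Substituting these and (16) into the inner product of (12) with $y$ gives

$$G=\mu\|y\|^2+\langle u^+-x^*,\delta^+\rangle+\frac\sigma2\|y-\hat y\|^2-\langle y-\hat y,\delta^+-\delta\rangle+\frac1\beta D(u,u^+).$$

By (14),

$$G\ge\mu\|y\|^2+\langle u^+-x^*,\delta^+\rangle+\frac\sigma4\|y-\hat y\|^2+\frac1{2\beta}D(u,u^+).\tag{17}$$

All four terms are nonnegative, which proves the first claim. The second term equals $\Phi(u^+)+D(x^*,u^+)$. It is therefore at least $\Phi(u^+)$ and at least $\|\delta^+\|^2/L$.

By (12),

$$\|g\|\le\mu\|y\|+\sigma\|y-\hat y\|+\|\delta^+\|+\|\delta^+-\delta\|.$$

By (17) and Lemma 2, the squares of these terms are at most $\mu G$, $4\sigma G$, $LG$ and $\sigma G$. Since $\sigma\le4L$, we get $\|g\|\le8\sqrt{LG}$.

It remains to bound the right side of (15). Since $\sigma/\mu\le4\sqrt\kappa$, inequality (17) gives $\sigma\|\hat y\|^2\le16\sqrt\kappa\,G$. By (16),

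$$\Phi(u)=\Phi(u^+)+D(u,u^+)+\beta\langle u^+-x^*,\delta^+\rangle-\beta\langle y,\delta^+\rangle-\beta\langle y-\hat y,\delta^+\rangle .$$

The first three terms are at most $G$, $2G$ and $G$. The fourth is at most $\beta\sqrt{G/\mu}\sqrt{LG}=G$. The fifth is at most $2G$ by (14). Thus $\Phi(u)\le7G$, and (15) gives $S\le C\sqrt\kappa\,G$. ∎

### C. Proof of Lemma 4

Define

$$k_{ij}=h_{ij}+\bar\tau_{ij},\qquad M_{ij}=h_{ij}z_{ij}+\int F_{ij}(s)\,m_{ji}(t-s)\,ds .$$

Since $h_{ij}\alpha_{ij}p_{ij}=1$, equation (5) and Lemma 1 give

$$\mathbb DM_{ij}=m_{ji}-z_{ij}=2y_j-\pi_{ij}.\tag{18}$$

Up to a term independent of $z^*$, the function $E(z^*)$ equals $\sum w_{ij}\|M_{ij}-k_{ij}z^*_{ij}\|^2/k_{ij}$. Its minimizer is therefore characterized by

$$\sum_{(i,j)}w_{ij}\langle\varphi_{ij},M_{ij}-k_{ij}z^*_{ij}(t)\rangle=0\quad\text{for every circulation }\varphi.\tag{19}$$

So $z^*(t)$ is an affine function of the quantities $\sum w_{ij}\langle\varphi_{ij},M_{ij}\rangle$. These have zero drift by (18), because $\pi$ is symmetric and $\sum_iw_{ij}\varphi_{ij}=0$. Thus $\mathbb Dz^*(t)=0$.

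Now fix $z^\circ\in Z^*$, and let $e,\zeta$ refer to $z^\circ$. By (5) and Lemma 1,

$$\mathbb D\big(h_{ij}\|e_{ij}\|^2\big)=\int\|\zeta_{ij}\|^2d\nu_{ij}-\|e_{ij}\|^2-(1-\alpha_{ij})J_{ij},$$

$$\mathbb D\int F_{ij}\|\zeta_{ij}\|^2ds=\|2y_j-e_{ji}\|^2-\int\|\zeta_{ij}\|^2d\nu_{ij}.$$

By (12),

$$\sum_jw_{ij}\big(\|2y_i-e_{ij}\|^2-\|e_{ij}\|^2\big)=-4\langle y_i,g_i\rangle.\tag{20}$$

Summing over the links gives $\mathbb DE(z^\circ)\le-4\sum_i\langle y_i,g_i\rangle-\frac12J$.

By Pythagoras,

$$E=E(z^\circ)-\sum w_{ij}k_{ij}\|z^*_{ij}(t)-z^\circ_{ij}\|^2 .$$

The subtracted term is the squared norm of a martingale, so its drift is nonnegative. Hence $\mathbb DE\le\mathbb DE(z^\circ)$. Adding $\mathbb D(4S_i/p_i)=4(S_i^+-S_i)$ proves the bound on $\mathbb DH$.

Finally, (20) holds for every element of $Z^*$, and $S_i^+\ge0$. So

$$4\mu\|y_i\|^2\le4G_i\le\sum_jw_{ij}\|e_{ij}\|^2+4S_i .$$

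Take the errors relative to $z^*(t)$, sum over $i$, and use $1/h_{ij}\le p_{\max}$. ∎

### D. Proof of Lemma 5

Define

$$W_{ij}(s)=F_{ij}(s)+\frac1{h_{ji}}\int_s^{\tau_{ij}}F_{ij},\qquad K_{ij}=\int W_{ij}\|\xi_{ij}\|^2ds,\qquad K=\sum_{(i,j)}w_{ij}\ell_{ij}K_{ij}.$$

The function $F_{ij}$ is nonincreasing and $\tau_{ij}\le h_{ji}$, so $W_{ij}\le2F_{ij}$. Therefore

$$K_{ij}\le4\int F_{ij}\|\zeta_{ij}\|^2ds+4h_{ji}\|e_{ji}\|^2,$$

and $K\le4\ell_{\max}E\le4TE$.

We have $\xi_{ij}(s)=m_{ji}(t-s)+z_{ji}(t)-2x^*$ and $\xi_{ij}(0)=2y_j$. The function $W_{ij}$ is the tail of the measure $\nu_{ij}+F_{ij}\,ds/h_{ji}$, whose mass is at most $2$. By Lemma 1, the derivative of $K_{ij}$ between jumps of $z_{ji}$ is at most

$$8\|y_j\|^2-\int\|\xi_{ij}\|^2d\nu_{ij}-\frac{I_{ij}}{h_{ji}} .$$

The jumps of $z_{ji}$ have rate $p_{ji}$ and mean square $\alpha_{ji}^2J_{ji}$. By Cauchy–Schwarz and $\bar\tau_{ij}\le h_{ji}$, they add to the drift at most

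$$\frac1{h_{ji}}\Big(4\sqrt{\bar\tau_{ij}I_{ij}J_{ji}}+\bar\tau_{ij}J_{ji}\Big)\le\frac{I_{ij}}{2h_{ji}}+9J_{ji}.$$

For every $s$ we have $\pi_{ij}=\xi_{ij}(s)-(\zeta_{ij}(s)-e_{ij})$. Hence $\|\pi_{ij}\|^2\le2\int\|\xi_{ij}\|^2d\nu_{ij}+2J_{ij}$. Combining these estimates,

$$\mathbb DK_{ij}\le8\|y_j\|^2+9J_{ji}+J_{ij}-\frac12\|\pi_{ij}\|^2-\frac{I_{ij}}{2\ell_{ij}} .$$

Multiply by $w_{ij}\ell_{ij}$ and sum over the links. The claim follows from $\sum_iw_{ij}\ell_{ij}\le\omega b\le\mu T$, from $\mu\sum_j\|y_j\|^2\le G$, and from $\ell_{\max}\le T$. ∎

### E. Proof of Lemma 6

*Definition of $X$.* Let

$$Q_{ij}=M_{ij}-k_{ij}z^*_{ij}(t)=h_{ij}e_{ij}+\int F_{ij}\zeta_{ij}\,ds,\qquad|Q|^2=\sum_{(i,j)}\frac{w_{ij}}{k_{ij}}\|Q_{ij}\|^2 .$$

Cauchy–Schwarz gives $|Q|^2\le E$. The map $M\mapsto Q$ is affine, and its linear part is an orthogonal projection for $|\cdot|$.

By (19), the antisymmetric array $Q_{ij}-Q_{ji}$ is orthogonal to all circulations. It is therefore a gradient. That is, there are unique vectors $\theta_i$, linear in $Q$, with

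$$Q_{ij}-Q_{ji}=\theta_j-\theta_i,\qquad\sum_i\theta_i=0 .$$

Put $q_i=\sum_jw_{ij}Q_{ji}$ and $X=\sum_i\langle\theta_i,q_i\rangle$.

By (7), we have $k_{ij}\le\ell_{ij}\le k_{ij}+k_{ji}$. Since $w_{ij}/\ell_{ij}=\omega a_{ij}$, Cauchy–Schwarz gives

$$\omega\lambda_2\|\theta\|^2\le\sum_{\{i,j\}}\frac{w_{ij}}{\ell_{ij}}\|Q_{ij}-Q_{ji}\|^2\le2|Q|^2,\qquad\|q\|^2\le\omega b\,|Q|^2.\tag{21}$$

Thus $X$ is a quadratic form on the range of the projection, with

$$|X|\le\sqrt{2b/\lambda_2}\,|Q|^2\le T|Q|^2\le TE .$$

*Drift of $X$.* Let $v_{ij}=(e_{ij}-e_{ji})/2$, so that $e_{ij}=v_{ij}+\pi_{ij}/2$. By (18) and $\mathbb Dz^*(t)=0$, we have $\mathbb DQ_{ij}=2y_j-\pi_{ij}$. With (12), this gives

$$\mathbb D\theta_i=2(y_i-\bar y),\qquad\mathbb Dq_i=2\sum_jw_{ij}v_{ij}-2g_i,$$

where $\bar y$ is the mean of the $y_i$.

The product rule also has a term from the jumps. At an event it equals $X(\Delta Q)$, which is at most $T|\Delta Q|^2\le T|\Delta M|^2$. The quantity $|\Delta M|^2$ is a sum over the links that fire. So, whether or not events coincide, its compensator has rate

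$$\sum_{(i,j)}p_{ij}\frac{w_{ij}}{k_{ij}}h_{ij}^2\alpha_{ij}^2J_{ij}\le J .$$

Consequently,

$$\mathbb DX\le-2\sum_{\{i,j\}}w_{ij}\langle Q_{ij}-Q_{ji},v_{ij}\rangle+2\|y\|\|q\|+2\|\theta\|\|g\|+TJ.\tag{22}$$

*The first term of (22).* Since $\zeta_{ij}=v_{ij}-\pi_{ij}/2+\xi_{ij}$,

$$Q_{ij}=k_{ij}v_{ij}+\tfrac12(h_{ij}-\bar\tau_{ij})\pi_{ij}+\int F_{ij}\xi_{ij}\,ds .$$

Hence $Q_{ij}-Q_{ji}=(k_{ij}+k_{ji})v_{ij}+\varrho_{ij}$, where

$$\|\varrho_{ij}\|^2\le C\ell_{ij}\big(\ell_{ij}\|\pi_{ij}\|^2+I_{ij}+I_{ji}\big).$$

Let $A=\sum_{\{i,j\}}w_{ij}\ell_{ij}\|v_{ij}\|^2$. By Young's inequality, the first term of (22) is at most $-A+CB$. The expressions for $e_{ij}$ and $\zeta_{ij}$ in terms of $v,\pi,\xi$ also give $E\le C(A+B)$. So this term is at most $-2c_1E+CB$ for an absolute constant $c_1>0$.

*The remaining terms.* By (21), Lemma 3 and (8),

$$2\|y\|\|q\|+2\|\theta\|\|g\|\le C\sqrt{EG}\left(\sqrt{\frac{\omega b}\mu}+\sqrt{\frac L{\omega\lambda_2}}\right)\le c_1E+CTG .$$

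Inserting both bounds into (22) proves the lemma. ∎

## References

[1] J.-W. Yi, L. Chai, and J. Zhang, "Convergence rate of accelerated average consensus with local node memory: Optimization and analytic solutions," arXiv:2110.09678, 2021.

[2] L. Xiao and S. Boyd, "Fast linear iterations for distributed averaging," *Systems & Control Letters*, 2004.

[3] S. Muthukrishnan, B. Ghosh, and M. H. Schultz, "First- and second-order diffusive methods for rapid, coarse, distributed load balancing," *Theory of Computing Systems*, 1998.

[4] B. N. Oreshkin, M. J. Coates, and M. G. Rabbat, "Optimization and analysis of distributed averaging with short node memory," *IEEE Trans. Signal Process.*, 2010.

[5] A. Sarlette, "Adding a single state memory optimally accelerates symmetric linear maps," arXiv:1412.0402, 2014.

[6] A. Olshevsky, "Linear time average consensus and distributed optimization on fixed graphs," *SIAM J. Control Optim.*, 2017.

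[7] J. Dai, J.-W. Yi, and L. Chai, "Optimal memory scheme for accelerated consensus over multi-agent networks," arXiv:2112.07108, 2021.

[8] K. Scaman, F. Bach, S. Bubeck, Y. T. Lee, and L. Massoulié, "Optimal algorithms for smooth and strongly convex distributed optimization in networks," *ICML*, 2017.

[9] D. Kovalev, A. Salim, and P. Richtárik, "Optimal and practical algorithms for smooth and strongly convex decentralized optimization," *NeurIPS*, 2020.

[10] S. Boyd, A. Ghosh, B. Prabhakar, and D. Shah, "Randomized gossip algorithms," *IEEE Trans. Inf. Theory*, 2006.

[11] M. Cao, D. A. Spielman, and E. M. Yeh, "Accelerated gossip algorithms for distributed computation," *Allerton Conference*, 2006.

[12] J. Liu, B. D. O. Anderson, M. Cao, and A. S. Morse, "Analysis of accelerated gossip algorithms," *Automatica*, 2013.

[13] H. Hendrikx, F. Bach, and L. Massoulié, "Accelerated decentralized optimization with local updates for smooth and strongly convex objectives," *AISTATS*, 2019.

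[14] N. Loizou, M. Rabbat, and P. Richtárik, "Provably accelerated randomized gossip algorithms," *ICASSP*, 2019.

[15] M. Even, R. Berthier, F. Bach, N. Flammarion, P. Gaillard, H. Hendrikx, L. Massoulié, and A. Taylor, "A continuized view on Nesterov acceleration for stochastic gradient descent and randomized gossip," *NeurIPS*, 2021.

[16] A. Nabli and E. Oyallon, "DADAO: Decoupled accelerated decentralized asynchronous optimization," *ICML*, 2023.

[17] M. Even, H. Hendrikx, and L. Massoulié, "Asynchronous speedup in decentralized optimization," arXiv:2106.03585, 2021.

[18] F. Iutzeler, P. Bianchi, P. Ciblat, and W. Hachem, "Asynchronous distributed optimization using a randomized alternating direction method of multipliers," *IEEE CDC*, 2013.

[19] Z. Peng, Y. Xu, M. Yan, and W. Yin, "ARock: An algorithmic framework for asynchronous parallel coordinate updates," *SIAM J. Sci. Comput.*, 2016.

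[20] N. Bastianello, R. Carli, L. Schenato, and M. Todescato, "Asynchronous distributed optimization over lossy networks via relaxed ADMM: Stability and linear convergence," *IEEE Trans. Autom. Control*, 2021.

[21] G. França and J. Bento, "Distributed optimization, averaging via ADMM, and network topology," *Proc. IEEE*, 2020.

[22] R. J. Anderson and M. W. Spong, "Bilateral control of teleoperators with time delay," *IEEE Trans. Autom. Control*, 1989.

[23] T. Hatanaka, N. Chopra, T. Ishizaki, and N. Li, "Passivity-based distributed optimization with communication delays using PI consensus algorithm," *IEEE Trans. Autom. Control*, 2018.

[24] A. Chambolle and T. Pock, "A first-order primal-dual algorithm for convex problems with applications to imaging," *J. Math. Imaging Vis.*, 2011.

[25] G. Lan and Y. Zhou, "An optimal randomized incremental gradient method," *Mathematical Programming*, 2018.

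[26] J. Dolbeault, C. Mouhot, and C. Schmeiser, "Hypocoercivity for linear kinetic equations conserving mass," *Trans. Amer. Math. Soc.*, 2015.

[27] Y. Nesterov, *Lectures on Convex Optimization*, Springer, 2018.
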